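\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\SL}{\mathscr{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tM}{\widetilde{M}}

\title[Spectral and entropy rigidity]{A short proof of spectral and volume
entropy rigidity in Alexandrov geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang \cite{Jiang} extended two rigidity theorems to Alexandrov spaces with
curvature $\gs -1$: that of Li-Wang for maximal bottom of spectrum, and that of
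Ledrappier-Wang for maximal volume entropy. We give short proofs of both
extensions. The warped product structure comes from Toponogov comparison and a
volume count for two small balls. The number of infinite volume ends is bounded
by a minimization over $1$-Lipschitz functions. We use no harmonic functions,
decay estimates, Hessians or Bochner formula.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $(M,|\cdot\cdot|)$ is a complete Alexandrov space of dimension
$n\gs2$ with curvature $\gs-1$, and $\vol$ is its $n$-dimensional Hausdorff
measure. The boundary may be non-empty. We consider the bottom of the spectrum of
a non-compact $M$, and the volume entropy of a compact $M$ with universal cover
$\tM\ni\tilde p$:
\[
\lambda_0(M)=\inf_{0\ne f\in\Lip_c(M)}
\frac{\int_M(\Lip f)^2\rd\vol}{\int_Mf^2\rd\vol},\qquad
h(M)=\lim_{R\to\infty}\frac{\ln\vol(B_{\tilde p}(R))}{R}.
\]
Here $\Lip f$ is the pointwise Lipschitz constant. Volume comparison gives
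$\lambda_0\ls\frac{(n-1)^2}{4}$ and $h\ls n-1$. For Riemannian manifolds with
$Ric\gs-(n-1)$, the equality cases were studied by Li-Wang \cite{LW1,LW2} and
Ledrappier-Wang \cite{LeW}. Our purpose is to simplify the proofs of the following
three results, which are Theorems 1.5--1.7 of \cite{Jiang}.

\begin{thm}\label{thm:ends}
Let $M$ be non-compact with $n\gs4$ and $\lambda_0(M)=\frac{(n-1)^2}{4}$. Then
either $M$ has one end, or $M=\bR\times_{e^t}N$ for a compact Alexandrov space $N$
with curvature $\gs0$.
\end{thm}

\begin{thm}\label{thm:cusp}
Let $M$ be non-compact with $n\gs2$ and $\lambda_0(M)=\frac{(n-1)^2}{4}$. If $M$
has an end of finite volume, then $M=\bR\times_{e^t}N$ for a compact Alexandrov
space $N$ with curvature $\gs0$.
\end{thm}

\begin{thm}\label{thm:entropy}
If $M$ is compact and $h(M)=n-1$, then $\tM$ is isometric to $\bH^n$, so $M$ is a
hyperbolic manifold.
\end{thm}

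We keep the plan of Ji-Li-Wang \cite{JLW}, Liu \cite{Liu} and Jiang, which is to
find a Busemann type function with constant Laplacian $\SL$ and then prove that it
splits the space. The splitting statement is Theorem 1.11 of \cite{Jiang}, where
$b$ is also assumed semiconcave.

\begin{thm}\label{thm:general}
Suppose $b:M\to\bR$ is locally Lipschitz, $|\nabla b|=1$ almost everywhere and
$\SL_b=(n-1)\cdot\vol$. Then $M=\bR\times_{e^t}N$ with $b=t$, where $N$ is an
$(n-1)$-dimensional Alexandrov space with curvature $\gs0$. Moreover $f=e^b$
satisfies $f''=f$ along every geodesic.
\end{thm}

Let us recall what the earlier proofs require. Jiang obtains the splitting from
gradient flows of semiconcave functions, Perelman's Hessian, the segment inequality
and the cone splitting theorem of Alexander-Bishop \cite{AB}. To rule out two ends
of infinite volume, he constructs a harmonic function and uses boundary regularity
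for the Dirichlet problem, a refined Bochner inequality and the decay estimates of
Li-Wang. Later, Connell et al.\ \cite{CDN} proved versions of Theorems
\ref{thm:entropy} and \ref{thm:general} for $RCD^*$ spaces. Gigli-Marconi \cite{GM}
proved a general splitting principle for $RCD$ spaces and treated two ends of
infinite volume, including the equality case. Both papers rest on the Bochner
inequality, second order calculus and regular Lagrangian flows.

Our arguments are as follows.

(1) In Theorem \ref{thm:general}, Toponogov comparison shows that the flow of $b$
stretches level sets by at most $e^t$, while it multiplies volume by exactly
$e^{(n-1)t}$. If some direction were stretched less, two disjoint balls would be
mapped into a ball too small to hold them.

(2) If there are two ends of infinite volume, we minimize
$\int\cosh^{-2(n-2)}\phi$ over $1$-Lipschitz functions $\phi$ which separate them.
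For the minimizer, $\cosh^{-(n-2)}\phi$ has Rayleigh quotient at most $n-2$. The
function $\phi$ takes the place of a minimizing separating hypersurface (compare
the $\mu$-bubbles of \cite{APX,MP}), and it needs no regularity theory.

(3) In each of Theorems \ref{thm:cusp} and \ref{thm:entropy}, the equation
$\SL_b=(n-1)\cdot\vol$ comes from an explicit exponential test function.

Besides standard comparison theorems and first order calculus, we quote two general
results, each used once: Petrunin's theorem on tangent cones along a geodesic, in
(1), and the needle decomposition, in (2). They are stated in section 2. Section 3
contains the proof of Theorem \ref{thm:general}, section 4 those of Theorems
\ref{thm:ends} and \ref{thm:cusp}, and section 5 that of Theorem \ref{thm:entropy}.

\section{Preliminaries}
We write $m=n-1$. Geodesics are minimizing and have unit speed, balls are open, and
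integrals over $M$ are taken against $\vol$ unless another measure is shown.

\subsection{Alexandrov spaces}
General references are \cite{BGP,BBI}. For a geodesic $\gamma$ and a point $y$,
Toponogov comparison says that $g(t)=\cosh|\gamma(t)y|$ satisfies
\begin{equation}\label{eq:three}
g(t)\gs\frac{\sinh(t_1-t)}{\sinh(t_1-t_0)}\,g(t_0)
+\frac{\sinh(t-t_0)}{\sinh(t_1-t_0)}\,g(t_1),\qquad t_0<t<t_1.
\end{equation}
Solutions of $g''=g$ satisfy \eqref{eq:three} with equality.

Let $V(r)$ be the volume of an $r$-ball in $\bH^n$. By Bishop-Gromov comparison,
$\vol(B_x(r))/V(r)$ is non-increasing and at most $1$. Thus
$e^{-s|p\cdot|}\in L^1$ for $s>m$, and $\vol(B_y(r))\gs cr^n$ for $r\ls1$, with
$c>0$ locally uniform in $y$. The density
\[
\Theta(x)=\lim_{r\to0}r^{-n}\vol(B_x(r))
\]
equals the volume of the unit ball of the tangent cone at $x$ \cite[\S10]{BGP}.

\begin{thm}[Petrunin \cite{Pet98}]\label{thm:petrunin}
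The tangent cones at any two interior points of a geodesic are isometric. In
particular, $\Theta$ is constant on the interior of a geodesic.
\end{thm}

For a geodesic space $N$, the warped product $\bR\times_{e^t}N$ is $\bR\times N$
with the length metric in which a Lipschitz curve $(t,z)$ has speed
$(t'^2+e^{2t}|z'|^2)^{1/2}$. The map $(t,w)\mapsto(t,|zw|_N)$ into
$\bH^2=\bR\times_{e^t}\bR$ is $1$-Lipschitz. It preserves distances from $(s,z)$,
since a hyperbolic segment lifts along a geodesic from $z$ to $w$. Hence
\begin{equation}\label{eq:warp}
\cosh|(s,z)(t,w)|=\cosh(s-t)+\tfrac12e^{s+t}|zw|_N^2.
\end{equation}
This map also sends geodesics starting at $(s,z)$ to geodesics. So $f=e^t$
satisfies $f''=f$ along geodesics, as it does in $\bH^2$.

\subsection{Lipschitz functions and the measure valued Laplacian}
We use the usual first order calculus \cite{Che,KMS,Ber}. A locally Lipschitz
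function $u$ is differentiable at almost every $x$. At such a point the tangent
cone is $\bR^n$, and the derivative of $u$ along a geodesic $\gamma$ from $x$ is
$\langle\nabla u(x),\gamma^+(0)\rangle$. We have $|\nabla u|=\Lip u$ a.e., and $u$
is $1$-Lipschitz if $|\nabla u|\ls1$ a.e. If $1$-Lipschitz functions converge
locally uniformly, their gradients converge weakly in $L^2_{loc}$. The Laplacian of
$u$ is the functional
\[
\SL_u(\varphi)=-\int\langle\nabla u,\nabla\varphi\rangle,\qquad\varphi\in\Lip_c(M).
\]

The cut-off functions $\min\{1,(R-|p\cdot|)_+\}$, $R\to\infty$, allow locally
Lipschitz test functions without compact support in two situations. First,
\begin{equation}\label{eq:poincare}
\lambda_0(M)\int v^2\ls\int|\nabla v|^2\qquad\text{if }v,|\nabla v|\in L^2.
\end{equation}
Second, suppose $u$ is Lipschitz and $\eta=f\cdot\vol-\SL_u\gs0$, with
$f\in L^1_{loc}$. Then $\eta$ is a Radon measure, and
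\begin{equation}\label{eq:parts}
\int\varphi\rd\eta=\int\big(f\varphi+\langle\nabla u,\nabla\varphi\rangle\big)
\qquad\text{if }\varphi\gs0\text{ and }\varphi,f\varphi,|\nabla\varphi|\in L^1.
\end{equation}

The space $(M,\vol)$ is non-branching and satisfies $CD(-m,n)$ \cite{Pet11,ZZ}.
For $r=|p\cdot|$, the Laplacian comparison theorem (see \cite{Gig,CM20}) reads
\begin{equation}\label{eq:lap}
\SL_r\ls m\coth r\cdot\vol.
\end{equation}
It holds across $p$ too, because cutting off a test function on $B_p(\eps)$ changes
both sides by $O(\eps^{n-1})$.

\begin{lem}\label{lem:horo}
If $q_i\to\infty$ and $b_i=|q_i\cdot|-|q_ip|$ converges locally uniformly to $b$,
then $|\nabla b|=1$ a.e., $\SL_{b_i}(\varphi)\to\SL_b(\varphi)$ for
$\varphi\in\Lip_c(M)$, and $\SL_b\ls m\cdot\vol$.
\end{lem}
\begin{proof}
Geodesics from any point to $q_i$ subconverge to a ray on which the $1$-Lipschitz
function $b$ decreases at unit rate. This gives the first assertion. The others
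follow from weak convergence of the gradients and \eqref{eq:lap}.
\end{proof}

\subsection{Needle decomposition}
The next theorem is due to Klartag \cite{Kla} for manifolds, and to
Cavalletti-Mondino \cite{CM17} for essentially non-branching $CD(K,N)$ spaces. The
version for infinite volume is in \cite[Section 3]{CM20}.

\begin{thm}\label{thm:needle}
Let $\phi:M\to\bR$ be $1$-Lipschitz, and write $x\sim y$ if
$|\phi(x)-\phi(y)|=|xy|$. There are disjoint Borel sets $Y,Z$ such that
$M'=Y\cup Z$ has full measure, $\sim$ is an equivalence relation on $M'$, and each
point of $Z$ is related only to itself. There is a probability measure $q$ on
$Y/{\sim}$ such that $q$-almost every class $\alpha$ is a geodesic
$\gamma_\alpha:I_\alpha\to M$ with $\phi(\gamma_\alpha(t))=t$, and
\[
\vol|_Y=\int(\gamma_\alpha)_*(\rho_\alpha(t)\rd t)\rd q(\alpha),
\]
where $\rho_\alpha\gs0$ and $\rho_\alpha^{1/m}$ satisfies \eqref{eq:three} on the
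interval $I_\alpha$.
\end{thm}

\section{The general splitting theorem}
Three devices in the proof are borrowed. Step 1 is the comparison with cones known
from $\infty$-harmonic functions \cite{CEG}. Step 3 is the Liouville computation,
as in \cite{Pet11,Jiang}. Counting the volume of two balls, in Step 4, is familiar
from Lipschitz-volume rigidity \cite{Li}.

\begin{proof}[Proof of Theorem \ref{thm:general}]
The function $b$ is $1$-Lipschitz. Put $\mu=e^{-mb}\vol$. Testing
$\SL_b=m\cdot\vol$ with $ve^{-mb}$ gives
\begin{equation}\label{eq:div}
\int\langle\nabla v,\nabla b\rangle\rd\mu=0,\qquad v\in\Lip_c(M).
\end{equation}

\textit{Step 1, every $x$ lies on a line $\sigma_x$ with $\sigma_x(0)=x$ and
$b(\sigma_x(t))=b(x)+t$.}

Suppose that $b<b(x)+1$ on the compact set $\{|x\cdot|=1\}$. Then, for some
$c\in(0,1)$ and $\eps>0$, the function $v=(b-b(x)-c|x\cdot|+\eps)_+$ vanishes on
this set. Restrict $v$ to $B_x(1)$ and extend it by zero. On the non-empty open set
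$\{v>0\}$ we have $\langle\nabla v,\nabla b\rangle\gs1-c$ a.e., contradicting
\eqref{eq:div}. So $b$ takes the value $b(x)+1$ at distance $1$ from $x$. The same
argument applies to $-b$. Iterate in both directions and join successive points by
geodesics. Along the resulting unit speed curve $b$ grows at unit rate, so the
curve is a line.

\textit{Step 2, these lines form a Lipschitz flow.}

Define
\[
D(x,y)=\cosh|xy|-\cosh(b(x)-b(y))\gs0.
\]
The function $g(t)=D(\sigma_x(t),y)$ is non-negative and satisfies \eqref{eq:three}
on all of $\bR$. Drop the term with $g(t_0)$ and let $t_0\to-\infty$. This gives
$g(t_1)\ls e^{t_1-t}g(t)$, and symmetrically $g(t_0)\ls e^{t-t_0}g(t)$. Applying
this in each variable, we get, for any choice of the two lines,
\begin{equation}\label{eq:D}
e^{-|s|-|t|}D(x,y)\ls D(\sigma_x(s),\sigma_y(t))\ls e^{|s|+|t|}D(x,y).
\end{equation}
Taking $x=y$ and $s=t$ shows that $\sigma_x$ is unique. Hence
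$\Phi^t(x)=\sigma_x(t)$ is a flow. By \eqref{eq:D},
\[
\cosh|\Phi^t(x)\Phi^t(y)|-1\ls e^{2|t|}(\cosh|xy|-1)\ls\cosh(e^{|t|}|xy|)-1,
\]
so $\Phi^t$ is $e^{|t|}$-Lipschitz.

Let $N=b^{-1}(0)$. The map $(t,z)\mapsto\Phi^t(z)$ and its inverse
$x\mapsto(b(x),\Phi^{-b(x)}(x))$ are locally Lipschitz. We use them to identify $M$
with $\bR\times N$, and write $d_t(z,w)=|(t,z)(t,w)|$. If $y=(s,w)$ and
$y'=(s',w')$ lie in the $r$-ball about $(a,z)$, then by \eqref{eq:D} the quantity
$D(y,y')$ is within a factor $e^{2r}$ of $\cosh d_a(w,w')-1$. Therefore, uniformly
for such pairs,
\begin{equation}\label{eq:pyth}
|yy'|^2=(1+o(1))\big((s-s')^2+d_a(w,w')^2\big)\qquad\text{as }r\to0.
\end{equation}

\textit{Step 3, the flow preserves $\mu$.}

For a.e.\ $x$ we have $\nabla b(x)=\sigma_x^+(0)$, since these are unit vectors
with scalar product $1$. So for $v\in\Lip_c(M)$, the locally Lipschitz function
$t\mapsto\int v\circ\Phi^t\rd\mu$ has right derivative
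$\int\langle\nabla(v\circ\Phi^t),\nabla b\rangle\rd\mu$. This is zero by
\eqref{eq:div}. Thus $\mu$ is invariant under the translations of $\bR\times N$,
which means that for some measure $\nu$ on $N$,
\begin{equation}\label{eq:vol}
\vol=e^{mt}\rd t\otimes\nu.
\end{equation}

\textit{Step 4, the metric is a warped product.}

Fix $x=(a,z)$ and $\tau>0$, and let $L=e^\tau$. By Step 2, $d_{a+\tau}\ls Ld_a$. We
claim that
\begin{equation}\label{eq:claim}
d_{a+\tau}(z,w)=(L+o(1))\,d_a(z,w)\qquad\text{as }w\to z.
\end{equation}
Consider the homeomorphism
\[
F(a+s,w)=(a+\tau+Ls,w).
\]
On $B_x(2r)$, as $r\to0$, it is $(L+o(1))$-Lipschitz by \eqref{eq:pyth}, and it
multiplies volumes by $L^n+o(1)$ by \eqref{eq:vol}. If \eqref{eq:claim} fails,
there are $\eps\in(0,\frac12)$ and a sequence of points $y\to x$ with
\[
r=|xy|>0,\qquad|F(x)F(y)|\ls(1-2\eps)Lr.
\]
The balls $B_x((1-\eps)r)$ and $B_y(\eps r)$ are disjoint, and $F$ maps both into
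the ball of radius $(1-\eps+o(1))Lr$ about $F(x)$. Compare volumes, divide by
$(Lr)^n$ and let $r\to0$. With $c>0$ as in section 2.1, we obtain
\[
\Theta(x)(1-\eps)^n+c\,\eps^n\ls\Theta(F(x))(1-\eps)^n.
\]
But $x$ and $F(x)$ lie on the line $\sigma_x$, so $\Theta(x)=\Theta(F(x))$ by
Theorem \ref{thm:petrunin}. This contradiction proves \eqref{eq:claim}.

Consequently, for every $(t,z)$ we have $d_t(z,w)=(e^t+o(1))d_0(z,w)$ as $w\to z$.
By \eqref{eq:pyth}, every Lipschitz curve $(t,z)$ in $M$ has speed
$(t'^2+e^{2t}|z'|^2)^{1/2}$ almost everywhere. Now give $N$ the length metric
induced by $d_0$. This does not change speeds. Since the projection $M\to N$ is
locally Lipschitz, the new metric is finite and locally bi-Lipschitz to $d_0$, so
$N$ is a proper geodesic space. As $M$ is a length space, we conclude that
$M=\bR\times_{e^t}N$. The assertion on $e^b$ was noted after \eqref{eq:warp}.

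Finally, $(N,e^{-t}d_t)$ is a subset of the rescaled space $e^{-t}M$, which has
curvature $\gs-e^{2t}$. By \eqref{eq:warp}, $e^{-t}d_t\to|\cdot\cdot|_N$ as
$t\to-\infty$. The four point comparison passes to the limit, so $N$ has curvature
$\gs0$. Its dimension is $n-1$, because $\bR\times N$ is locally bi-Lipschitz to
$M$.
\end{proof}

\section{Splitting for maximal bottom of spectrum}
In this section $M$ is non-compact. An end is an unbounded component of
$M\setminus K$, where $K$ is a non-empty compact set. We first treat ends of
infinite volume. For the next two lemmas, let $n\gs4$ and put
\[
k=n-2,\qquad u(t)=\cosh^{-k}t.
\]
Note that $2k>m$ and $u'=-ku\tanh t$. We need a one-dimensional inequality, which
follows from the classical method of counting sign changes (see e.g.\ \cite{KN}).

\begin{lem}\label{lem:1d}
Let $\rho\gs0$ be a function on an interval such that $\rho^{1/m}$ satisfies
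\eqref{eq:three}. If $\int u^2\rho\rd t<\infty$ and $\int u^2\rho\tanh t\rd t=0$,
then
\[
\int u'^2\rho\rd t\ls k\int u^2\rho\rd t.
\]
\end{lem}
\begin{proof}
Extend $\rho$ by zero, and set $s=\tanh t$, $w=\rho/\cosh^mt$ and
$\omega=\cosh^{1-k}t\rd t$. Then $\omega$ is a finite measure on $\bR$ and
$u^2\rho\rd t=w\rd\omega$. By symmetry, and because
$(s\cosh^{1-k}t)'=(1-ks^2)\cosh^{1-k}t$,
\[
\int s\rd\omega=0,\qquad k\int s^2\rd\omega=\omega(\bR).
\]
We may assume $\int w\rd\omega>0$ and scale $\rho$ so that
$\int w\rd\omega=\omega(\bR)$. Then $w-1$ is $\omega$-orthogonal to $1$ and $s$.

The function $\rho^{1/m}-\cosh t$ satisfies \eqref{eq:three} on the given interval,
so $\{w>1\}$ is an interval. Let $s_0\ls s_1$ be the limits of $s$ at its
endpoints; if it is empty, take $s_0=s_1=0$. Then $(s-s_0)(s-s_1)(w-1)\ls0$
everywhere. Integrating, we find $\int s^2w\rd\omega\ls\int s^2\rd\omega$. Hence
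$k^2\int s^2w\rd\omega\ls k\int w\rd\omega$, as required.
\end{proof}

For manifolds, the following bound is due to Li-Wang \cite{LW1}.

\begin{lem}\label{lem:two}
If $n\gs4$ and $M\setminus K$ has two components $E_1,E_2$ of infinite volume, then
$\lambda_0(M)\ls n-2$.
\end{lem}
\begin{proof}
We may assume $\lambda_0=\lambda_0(M)>0$.

\textit{Step 1, a minimization problem.}
Let $\phi_0=|K\cdot|$ on $E_1$ and $\phi_0=-|K\cdot|$ elsewhere. This function is
$1$-Lipschitz, and $u(\phi_0)\in L^2$ since $2k>m$. Put $U(t)=\int_0^tu$, a bounded
odd increasing function, and
\[
\cA=\{\phi:M\to\bR\ \mid\ \phi\text{ is $1$-Lipschitz},\
u(\phi)\in L^2,\ U(\phi)-U(\phi_0)\in L^2\}.
\]
We minimize $\int u(\phi)^2$ over $\cA$. Along a minimizing sequence $\phi_i$,
\eqref{eq:poincare} gives
\[
\sqrt{\lambda_0}\,\|U(\phi_i)-U(\phi_0)\|_{L^2}
\ls\|u(\phi_i)\|_{L^2}+\|u(\phi_0)\|_{L^2}\ls C.
\]
A subsequence converges pointwise to some $\phi$, which is either $1$-Lipschitz or
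identically $\pm\infty$. By Fatou's lemma, $U(\phi)-U(\phi_0)\in L^2$. This
excludes $\phi\equiv\pm\infty$, for then $|U(\phi)-U(\phi_0)|\gs U(\infty)>0$ on
one of $E_1,E_2$. By Fatou's lemma again, $\phi$ belongs to $\cA$ and is a
minimizer.

Let $\psi$ be $1$-Lipschitz with $\psi-\phi$ bounded. Since $|u'|\ls ku$, the
segment from $\phi$ to $\psi$ lies in $\cA$, and we may differentiate along it
under the integral sign. With $f=u(\phi)^2\tanh\phi\in L^1$, minimality gives
\begin{equation}\label{eq:EL}
\int f\,(\psi-\phi)\ls0.
\end{equation}
Taking $\psi=\phi\pm1$, we get $\int f=0$.

\textit{Step 2, $f$ has mean zero on the needles of $\phi$.}
This is the mass balance argument of $L^1$ optimal transport, compare \cite{Kla}.
Apply Theorem \ref{thm:needle} to $\phi$. Let $S\subset M'$ be a measurable union
of classes. For a non-empty compact set $C\subset S$, define
\[
\delta(x)=\min_{y\in C}\big(|xy|+\phi(x)-\phi(y)\big)\gs0.
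\]
Then $C\subset\{\delta=0\}\cap M'\subset S$. The function $\phi-\delta$ is
$1$-Lipschitz, hence so is
\[
\psi=\max\{\phi,\phi-\delta+\eps\}=\phi+(\eps-\delta)_+.
\]
Insert $\psi$ in \eqref{eq:EL}, divide by $\eps$ and let $\eps\downarrow0$. This
gives $\int_{\{\delta=0\}}f\ls0$. Since $\int_{S\setminus C}|f|$ can be made
arbitrarily small, $\int_Sf\ls0$. The same holds for $M'\setminus S$, and
$\int f=0$, so $\int_Sf=0$. As $S$ was arbitrary, $f=0$ a.e.\ on $Z$, and
\[
\int_{I_\alpha}u^2\rho_\alpha\tanh t\rd t=0\qquad\text{for $q$-a.e. }\alpha.
\]

\textit{Step 3, the test function $u(\phi)$.}
Almost everywhere on $Z$ we have $\phi=0$, and thus $u'(\phi)=0$. On almost every
needle, Lemma \ref{lem:1d} applies. Integrating in $\alpha$ and using
\eqref{eq:poincare}, we get
\[
\lambda_0\int u(\phi)^2\ls\int u'(\phi)^2\ls k\int u(\phi)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ends}]
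For $n\gs4$ we have $\frac{(n-1)^2}{4}>n-2$. If $M$ has two ends, one of them has
finite volume by Lemma \ref{lem:two}. So it remains to prove Theorem
\ref{thm:cusp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
Let $E$ be an unbounded component of $M\setminus K$ with finite volume. Take a ray
$\gamma$ from $p\in K$ which eventually stays in $E$, and let
$b=\lim_{t\to\infty}(|\gamma(t)\cdot|-t)$, as in \cite{JLW}. By Lemma
\ref{lem:horo}, $|\nabla b|=1$ a.e.\ and $\eta=m\cdot\vol-\SL_b\gs0$. We show that
$\eta=0$.

A curve entering $E$ must meet $K$, so $b\gs|p\cdot|-2\diam K$ outside $E$. Hence
each set $\{b<t\}$ has finite volume. For $0\ls\zeta\in C_c^\infty(\bR)$,
\eqref{eq:parts} now gives
\begin{equation}\label{eq:mono}
\int\zeta'(b)e^{-mb}\rd\vol=\int\zeta(b)e^{-mb}\rd\eta\gs0.
\end{equation}
Thus $b_*(e^{-mb}\vol)=A(t)\rd t$ for a non-increasing function
$A:\bR\to[0,\infty)$.

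Given $T>0$ and $0<\eps<m/2$, set
\[
\psi(t)=e^{-\eps(|t|-T)_+},\qquad v=e^{-mb/2}\psi(b).
\]
Almost everywhere,
\[
|\nabla v|^2-\frac{m^2}{4}v^2=
\begin{cases}
-\eps(m-\eps)v^2&\text{on }\{b<-T\},\\
0&\text{on }\{|b|<T\},\\
\eps(m+\eps)v^2&\text{on }\{b>T\}.
\end{cases}
\]
For $j>e^{mT/2}$, the function $\min\{v,j\}$ and its gradient lie in $L^2$, since
$\{b\ls T\}$ has finite volume and $\int_T^\infty\psi^2A\rd t<\infty$. Apply
\eqref{eq:poincare} to it and discard the set $\{v\gs j\}$, where its gradient
vanishes a.e. We obtain
\[
(m-\eps)\int_{\{b<-T,\ v<j\}}v^2\ls(m+\eps)\int_{\{b>T\}}v^2.
\]
Letting $j\to\infty$ gives
\[
(m-\eps)\int_{-\infty}^{-T}\psi^2A\rd t\ls(m+\eps)\int_T^\infty\psi^2A\rd t.
\]
Since $\psi$ is even and $A$ is non-increasing, $(m-\eps)A(-T)\ls(m+\eps)A(T)$. As
$\eps$ and $T$ are arbitrary, $A$ is constant. Then $\eta=0$ by \eqref{eq:mono}.

By Theorem \ref{thm:general}, $M=\bR\times_{e^t}N$ with $N$ of curvature $\gs0$.
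Choose a compact product $[-R,R]\times K'$ containing $K$. If $N$ were non-compact,
the complement of this product would be connected and of infinite volume. It meets
$E$, so it would lie in $E$, which is impossible. Hence $N$ is compact.
\end{proof}

\section{Splitting for maximal volume entropy}
Following Liu \cite{Liu}, we look for large balls on which \eqref{eq:lap} is almost
an equality. An exponential weight replaces the selection of annuli and the
covering argument used there.

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
We work on the Alexandrov space $\tM$. Fix $p\in\tM$, and let $r=|p\cdot|$ and
$\eta=m\coth r\cdot\vol-\SL_r\gs0$. We claim that
\begin{equation}\label{eq:small}
\liminf_{x\to\infty}\eta(B_x(R))=0\qquad\text{for every }R>0.
\end{equation}
Suppose instead that $\eta(B_x(R))\gs\delta>0$ whenever $r(x)\gs R_0$. For
$s\in(m-1,m)$ and $T>0$, put
\[
w=\min\{e^{-sr},e^{T-nr}\}.
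\]
Then $w\ls1$, $w\in L^1$, the function $\ln w$ is $n$-Lipschitz, and
$\langle\nabla r,\nabla w\rangle\ls-sw$ a.e. By \eqref{eq:parts},
\[
\int w\rd\eta\ls(m-s)\int w+C_0,\qquad
C_0=m\int(\coth r-1)e^{-(m-1)r}<\infty.
\]
On the other hand, with $C_1=e^{nR}V(R)$, Fubini's theorem gives
\[
\delta\Big(\int w-V(R_0)\Big)\ls\int w(x)\,\eta(B_x(R))\rd\vol(x)
\ls C_1\int w\rd\eta.
\]
Choose $s$ with $C_1(m-s)<\delta$. The two inequalities bound $\int w$
independently of $T$, so $\int e^{-sr}<\infty$. This forces $h(M)\ls s<m$, contrary
to our assumption. Thus \eqref{eq:small} holds.

Choose $x_i\to\infty$ with $\eta(B_{x_i}(i))\to0$, and deck transformations $g_i$
with $|g_i(x_i)p|\ls\diam M$. Then $q_i=g_i(p)\to\infty$, and a subsequence of
$b_i=|q_i\cdot|-|q_ip|$ converges locally uniformly to a function $b$. We have
\[
\SL_{b_i}=m\coth|q_i\cdot|\cdot\vol-(g_i)_*\eta,
\]
and the mass of $(g_i)_*\eta$ on each bounded set tends to zero. By Lemma
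\ref{lem:horo}, $|\nabla b|=1$ a.e.\ and $\SL_b=m\cdot\vol$. Theorem
\ref{thm:general} gives $\tM=\bR\times_{e^t}N$.

We finish with the argument of Chen-Rong-Xu \cite{CRX}, also used in \cite{Jiang}.
Let $z\in N$ be a regular point. Translation in $t$ identifies the pointed space
$(\tM,(\tau,z))$ with $(\bR\times_{e^t}(e^\tau N),(0,z))$. As $\tau\to\infty$,
$(e^\tau N,z)$ converges to $\bR^{n-1}$. So by \eqref{eq:warp}, $(\tM,(\tau,z))$
converges to $\bR\times_{e^t}\bR^{n-1}=\bH^n$ in the pointed Gromov-Hausdorff
sense. Deck transformations move the points $(\tau,z)$ into a fixed compact set, so
this limit is also isometric to $\tM$. Therefore $\tM=\bH^n$, and $M$ is its
quotient by a free, properly discontinuous isometric action.
\end{proof}

\end{document}
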